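\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\orbit}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hecke}{\mathrm{Hecke}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\area}{ar}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ad}{Ad}
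\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}

\title{A residue proof of the complete integrability\\ of the elliptic Sklyanin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurtubise and Markman showed that principal $G$-bundles on an elliptic curve, equipped with a meromorphic automorphism with prescribed singularities, form an algebraically completely integrable system. We give a short proof, which treats all reductive groups at once and needs no hypothesis on the singularities. The symplectic form is a sum of residues of the area of a quadrilateral in a space of connections. The residue theorem shows that it is closed, and a subdivision of the quadrilateral shows that every fiber of the invariant polynomial map is isotropic. The components of a generic fiber are then exhibited as quotients of a power of a Jacobian.
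\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Hurtubise and Markman \cite[Theorem 2.2]{HM}. Let $\Sigma$ be a complex elliptic curve and $G$ a connected reductive group. The theorem concerns the moduli space of pairs $(P,\varphi)$, now often called multiplicative Higgs bundles, in which $\varphi$ is a meromorphic automorphism of a $G$-bundle $P$ with singularities of a fixed type. It says that this space is smooth and symplectic, and that, under some assumptions on the singularities, the conjugation invariants of $\varphi$ fiber it in Lagrangian abelian varieties.

Our proof rests on three observations.
\begin{enumerate}
\item The symplectic form is given by the formula
\[
\omega\ =\ \sum_p \Res_p\ \area(\nabla,\nabla_p,\varphi\nabla_p,\varphi\nabla)\,dz .
\]
Here $\nabla$ and $\nabla_p$ are connections in the direction of the moduli, defined respectively away from the singular points and near the singular point $p$, and $\area$ is the area of a polygon. That $d\omega=0$ follows from the residue theorem (Theorem \ref{thm-closed}).
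\item If the eigenvalues of $\varphi$ are kept fixed, the quadrilateral can be cut into pieces whose areas have no pole. So all the fibers are isotropic (Theorem \ref{thm-isotropic}).
\item A Hecke modification at a moving point traces out an Abel map in a generic fiber. Its periods force the components of the fiber to be abelian varieties (Theorem \ref{thm-abelian}).
\end{enumerate}

The theorem is stated in Section \ref{sec-statement}. Section \ref{sec-inf} treats smoothness and non-degeneracy, Section \ref{sec-jacobi} closedness, and Section \ref{sec-int} complete integrability. The Poisson structure on the infinite dimensional moduli space, and its comparison with dynamical $r$-matrices, are further results of \cite{HM} which we do not discuss.

\subsection{Earlier proofs}

In \cite{HM}, smoothness comes from the $T^1$-lifting criterion. For closedness, a pair is turned into a torsion sheaf on a Poisson surface and then, by a Fourier--Mukai transform, into a vector bundle, to which an extension of a theorem of Bottacin applies. A second argument there uses the dynamical Yang--Baxter equation. Integrability is deduced from toric models of the base, the abelianization theorem of Donagi and Gaitsgory \cite{DG}, and a separate analysis of isogenies. It is obtained on an open set of regular pairs, under numerical hypotheses. None of these tools is used below.

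Among later treatments, Hua and Polishchuk \cite{HP} obtain the Poisson structure in the matrix case from shifted Poisson geometry. Elliott and Pestun \cite{EP} describe how the symplectic form is expected to arise from a derived Lagrangian intersection, and construct its rational analogue using Poisson--Lie groups. The generic fibers have been described, under ampleness hypotheses, by means of reductive monoids and regular centralizers; see Wang \cite{W} and Gallego \cite{Ga}.

\subsection{Origin of the method}

The proof of smoothness turns the count of expected dimensions in \cite[\S 8.1]{HM} into a transversality statement. The $2$-form in Lemma \ref{lem-theta} is the one of \cite[\S 3.4]{HM}. Residue formulas for symplectic forms, written in terms of eigenvectors, are due to Krichever and Phong \cite{KP,Kr}, and were applied to Sklyanin brackets by Soloviev \cite{So}. Lemma \ref{lem-stokes} is the classical transgression identity of Bott and Chern--Simons \cite{Bo,CS}. The idea of proving isotropy by reduction to a Borel subgroup is taken from Ginzburg's proof for the global nilpotent cone \cite{Gi}, and our chain of lattices imitates a gallery in a building. The last section combines the Liouville--Arnold argument \cite[\S 49]{Ar} with the principle that Hecke modifications act on Hitchin fibers by translations (see \cite{DP}).

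\section{Statement of the main Theorem}
\label{sec-statement}

Let $T\subset G$ be a maximal torus, $W$ the Weyl group, and $Z$ the center. Write $\fg=\fz\oplus\fg'$, where $\fg'=[\fg,\fg]$. Fix a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\fg$ and a non-zero holomorphic $1$-form $dz$ on $\Sigma$. Let $z_p$ be the local coordinate vanishing at $p$ with $dz_p=dz$.

The singularity data $\orbit$ assigns to every $p\in\Sigma$ a double coset $\orbit_p=G[[z]]z^{\mu_p}G[[z]]$, where the co-characters $\mu_p$ of $T$ vanish outside a finite set $D$. We take $D$ non-empty, so that $U=\Sigma\setminus D$ is affine. The orbit $\orbit_p/G[[z]]$ is a smooth variety of dimension
\[
\gamma(\orbit_p)\ =\ \sum_{\alpha\ \mathrm{root}}\max\{0,\alpha(\mu_p)\}.
\]

\begin{defi}
\label{def-family}
A \emph{family of pairs} over a scheme $S$ is a $G$-bundle $P$ on $\Sigma\times S$ with an automorphism $\varphi$ over $U\times S$, subject to the following condition. For each $p\in D$, \'etale locally on $S$, the source and the target of $\varphi$ can be trivialized (independently) on the formal disc at $p$ so that $\varphi=z_p^{\mu_p}$. A pair is \emph{simple} if its automorphism group is $Z$, and \emph{infinitesimally simple} if this group has Lie algebra $\fz$.
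\end{defi}

Let $\cM$ be the stack of infinitesimally simple pairs, of all topological types. It is algebraic and locally of finite type (see Section \ref{sec-smooth}). Dividing all automorphism groups by $Z$ gives a Deligne--Mumford stack $M$, over which $\cM$ is a $Z$-gerbe \cite[Theorem 5.1.5]{ACV}. In particular, a universal pair exists \'etale locally on $M$. The space $M_\Sigma(G,c,\orbit)$ of \cite{HM} consists of the points of $M$ with topological type $c$ and trivial stabilizer. It costs nothing to treat all of $M$.

Choose generators $f_1,\dots,f_k$ of $\C[G]^G=\C[T/W]$. The pole orders of the functions $f_i(\varphi)$ are bounded by an integer $d$ depending only on $\orbit$. The invariant polynomial map is
\[
\chi\ :\ M\longrightarrow H^0(\Sigma,\cO(dD))^k,\qquad (P,\varphi)\mapsto (f_1(\varphi),\dots,f_k(\varphi)).
\]
It records the map $U\to T/W$ induced by $\varphi$, and so has the same fibers as the map \emph{char} of \cite{HM}.

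\begin{thm}
\label{thm-main}
Let $G$ and $\orbit$ be arbitrary, with $M$ non-empty.
\begin{enumerate}
\item $M$ is smooth, of dimension $2n:=2\dim\fz+\sum_p\gamma(\orbit_p)$.
\item $M$ carries a natural algebraic symplectic form $\omega$.
\item Every non-empty fiber of $\chi$ is Lagrangian: it has pure dimension $n$, and $\omega$ vanishes on the smooth locus of the reduced fiber.
\item Let $M_0$ be a connected component of $M$ and $B$ the closure of $\chi(M_0)$. Then $\dim B=n$, and $\chi:M_0\to B$ is smooth and surjective over a dense Zariski open subset $B^\circ$. In a fiber over $B^\circ$, the simple pairs form a union of connected components, each of which is an abelian variety.
\end{enumerate}
\end{thm}

The four parts are proved in Theorem \ref{thm-smooth}, in Proposition \ref{prop-nondeg} and Theorem \ref{thm-closed}, in Corollary \ref{cor-lagr}, and in Theorem \ref{thm-abelian}. As in \cite[\S 6.3]{HM}, the abelian varieties are components of fibers. A whole fiber may be disconnected (Example \ref{example}).

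\section{Infinitesimal study of $M$}
\label{sec-inf}

Given a pair $(P,\varphi)$, we write $P\fg$ for the adjoint bundle, $g=\Ad_\varphi$ for its meromorphic automorphism, and $\cE=P\fg\cap g^{-1}P\fg$.

\subsection{Smoothness and the dimension formula}
\label{sec-smooth}

The stack $\Bun$ of $G$-bundles on $\Sigma$ is smooth of dimension $0$, with tangent spaces $H^1(P\fg)$. Let $\Hecke$ be the stack of triples $(P_1,P_2,\varphi)$, where $\varphi:P_1\to P_2$ is an isomorphism over $U$ satisfying the condition of Definition \ref{def-family}. By formal gluing \cite{BL}, $\Hecke$ is a fiber bundle over $\Bun$ with fiber $\prod_p\orbit_p/G[[z]]$. Hence it is smooth, of dimension $\sum_p\gamma(\orbit_p)$. At $(P,P,\varphi)$ its tangent space is $H^1(\cE)$, and the two projections to $\Bun$ are induced by $1,g:\cE\to P\fg$. The stack $\cM$ is open in the fiber product of $\Hecke$ with the diagonal of $\Bun\times\Bun$.

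\begin{thm}
\label{thm-smooth}
$M$ is smooth, of dimension $2\dim\fz+\sum_p\gamma(\orbit_p)$.
\end{thm}

\begin{proof}
The characters $\lambda$ of $G$ define a morphism $\Bun\to J:=\Hom(X^*(G),\Pic\Sigma)$. It is smooth, its differential being the projection $H^1(P\fg)\to H^1(\fz\otimes\cO)$. So $Y=\Bun\times_J\Bun$ is smooth, of dimension $-\dim\fz$.

On $\Hecke$ we have $\lambda(P_2)\cong\lambda(P_1)\bigl(\sum_p\lambda(\mu_p)p\bigr)$. These divisors are principal, because $M$ is non-empty. Therefore $\Hecke$ maps to $Y$, and $\cM$ is open in $\Hecke\times_Y\Bun$.

This fiber product is transverse at $(P,\varphi)$ if $g-1:H^1(\cE)\to H^1(P\fg')$ is onto. By Serre duality, the cokernel is dual to $\{w\in H^0(P\fg'):gw=w\}$, which vanishes for an infinitesimally simple pair. Thus $\cM$ is smooth, of dimension $\sum_p\gamma(\orbit_p)+\dim\fz$. Passing to $M$ adds $\dim\fz$.
\end{proof}

\subsection{Infinitesimal deformations}
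\label{sec-def}

Let $V$ be the space of rational sections of $P\fg$, let $L=\prod_{p\in\Sigma}L_p$ be the product of its completed stalks, and let $\A$ be its space of ad\`eles. Set
\[
(a|a')\ =\ \sum_{p\in\Sigma}\Res_p\langle a_p,a'_p\rangle\,dz,\qquad a,a'\in\A .
\]
The subspaces $L$ and $V$ of $\A$ are isotropic, and $g$ is an isometry of $\A$ preserving $V$.

Trivialize a first order deformation of $P$ at the generic point and on each formal disc. Let $1+\epsilon a$, with $a\in\A$, be the transition from the first trivialization to the second. A deformation of $\varphi$ reads $(1-\epsilon v)\varphi$ at the generic point and $(1-\epsilon l)\varphi$ on the discs. Definition \ref{def-family} says that the trivializations on the discs can be chosen so that $l\in L$. Comparing the two expressions, we see that a deformation of the pair is given by a \emph{cocycle}
\begin{equation}
\label{eq-cocycle}
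\xi=(a,v,l)\in\A\times V\times L,\qquad ga+v=a+l .
\end{equation}
Changes of trivialization add to $\xi$ the \emph{coboundaries}
\begin{equation}
\label{eq-coboundary}
(e,\,0,\,ge-e)+(w,\,w-gw,\,0),\qquad e\in L\cap g^{-1}L,\quad w\in V .
\end{equation}
The tangent space of $M$ is the space of cocycles modulo coboundaries.

\subsection{The symplectic structure}

For two cocycles, put
\begin{equation}
\label{eq-omega}
\omega(\xi,\xi')\ =\ (ga|v')-(l|a').
\end{equation}
Pairing each side of (\ref{eq-cocycle}) with itself gives $(ga|v)=(a|l)$, so $\omega$ is alternating. It vanishes when $\xi'=(e,0,ge-e)$, as $(l|e)=0$, and when $\xi=(w,w-gw,0)$, as $(gw|v')=0$. Hence it descends to the tangent space.

\begin{prop}
\label{prop-nondeg}
The form $\omega$ is non-degenerate.
\end{prop}

\begin{proof}
The pairing identifies $L$ with the full linear dual of $\A/L$, and Serre duality gives $V^\perp=V$. The cocycles form the kernel of the map $\A\oplus V\to\A/L$, $(a',v')\mapsto ga'-a'+v'$. So if $\omega(\xi,\cdot)$ vanishes on all cocycles, there is $y\in L$ with
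\[
(ga|v')-(l|a')=(y\,|\,ga'-a'+v')\qquad\text{for all } a'\in\A,\ v'\in V .
\]
That is, $ga-y\in V$ and $l=y-g^{-1}y$. Then $e=g^{-1}y=y-l$ lies in $L\cap g^{-1}L$, the element $w=a-e$ lies in $V$, and $\xi$ is the coboundary (\ref{eq-coboundary}).
\end{proof}

\begin{rem}
Up to sign, $\omega$ is the form of \cite[\S 4.2]{HM}. The tangent complex used there is $g-1:P\fg\to P\fg+gP\fg$. The map $(-g^{-1},1)$ identifies its dual with the subcomplex $g-1:\cE\to P\fg$, whose ad\`elic cocycles are (\ref{eq-cocycle}). The tensor $\Psi$ of \cite{HM} is homotopic to this inclusion, and (\ref{eq-omega}) is the Serre pairing.
\end{rem}

\section{The Jacobi identity}
\label{sec-jacobi}

We show that $\omega$ is algebraic and closed. Let $(P,\varphi)$ be a family over a smooth affine variety $S$, on which the trivializations of Definition \ref{def-family} exist. Denote by $\omega_S$ the pullback of (\ref{eq-omega}) by the Kodaira--Spencer map. The definition of $\omega_S$ uses only the isotropy of $L$ and $V$. Consequently, \emph{everything in this section holds for non-simple pairs, for a degenerate invariant form, and on any smooth projective curve with a holomorphic $1$-form $dz$.}

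\subsection{Polygons of connections}

A \emph{connection} will mean a connection in the direction of $S$ only. In a trivialization it is $d+A$, where $d$ is the differential of $S$ and $A$ is a $\fg$-valued $1$-form on $S$, depending on the point of the curve as a parameter. We write $\varphi\nabla$ for $\varphi\circ\nabla\circ\varphi^{-1}$.

On $\fg$-valued $1$-forms, the pairing $\langle A,A'\rangle$ is skew-symmetric, with values in $2$-forms. Define the \emph{area} of a closed polygon with vertices $\nabla_i=d+A_i$, $i\in\mathbb{Z}/r$, by the formula of plane geometry:
\[
\area(\nabla_1,\dots,\nabla_r)\ =\ \tfrac12\sum_i\langle A_i,A_{i+1}\rangle .
\]
It is unchanged when the same form is added to every $A_i$. Thus it depends only on the differences $\nabla_i-\nabla_j$, and is gauge invariant. Being a sum over oriented edges, it is additive under subdivision.

For two connections with curvatures $F_0,F_1$ and difference $a=\nabla_1-\nabla_0$, set
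\[
\cs(\nabla_0,\nabla_1)\ =\ \langle a,F_0+F_1\rangle-\tfrac16\langle a,[a,a]\rangle .
\]
This $3$-form is gauge invariant, and changes sign when the connections are exchanged.

\begin{lemma}
\label{lem-stokes}
$2\,d\area(\nabla_1,\dots,\nabla_r)=\sum_i\cs(\nabla_i,\nabla_{i+1})$.
\end{lemma}

\begin{proof}
Put $CS(A)=\langle A,dA\rangle+\frac13\langle A,[A,A]\rangle$. Substitute $F_i=dA_i+\frac12[A_i,A_i]$, and use that $\langle A,[A',A'']\rangle$ is symmetric in three $1$-forms. This gives
\[
\cs(\nabla_i,\nabla_{i+1})=CS(A_{i+1})-CS(A_i)+d\langle A_i,A_{i+1}\rangle .
\]
Now sum over $i$.
\end{proof}

\subsection{The residue formula}

Since $U\times S$ is affine, $P$ has a connection $\nabla$ over it. For $p\in D$, let $\nabla_p$ be the trivial connection of the source trivialization in Definition \ref{def-family}. As $z_p^{\mu_p}$ is constant along $S$, the connection $\varphi\nabla_p$ is the trivial one of the target trivialization. So both $\nabla_p$ and $\varphi\nabla_p$ are regular on the formal disc.

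\begin{thm}
\label{thm-closed}
For any choice of $\nabla$,
\begin{equation}
\label{eq-residue}
\omega_S\ =\ \sum_{p\in D}\Res_p\ \area(\nabla,\nabla_p,\varphi\nabla_p,\varphi\nabla)\,dz .
\end{equation}
This form is algebraic and closed.
\end{thm}

\begin{proof}
A connection trivializes first order deformations. The Kodaira--Spencer cocycle is therefore given by the $1$-forms
\[
a_p=\nabla_p-\nabla,\qquad v=\varphi\nabla-\nabla,\qquad l_p=\varphi\nabla_p-\nabla_p ,
\]
where $\nabla_p:=\nabla$ for $p\notin D$. With $\nabla$ as origin, the vertices of the quadrilateral are $0$, $a$, $a+l=ga+v$, and $v$. Its area is $\frac12\bigl(\langle ga,v\rangle-\langle l,a\rangle\bigr)$. Evaluated on $(\xi,\xi')$, the right side of (\ref{eq-residue}) is thus $\frac12\bigl(\omega(\xi,\xi')-\omega(\xi',\xi)\bigr)=\omega(\xi,\xi')$. This proves (\ref{eq-residue}), and with it algebraicity.

By Lemma \ref{lem-stokes}, twice the differential of the area is
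\[
\cs(\nabla,\nabla_p)+\cs(\nabla_p,\varphi\nabla_p)+\cs(\varphi\nabla_p,\varphi\nabla)+\cs(\varphi\nabla,\nabla).
\]
The first and third terms cancel, by gauge invariance. The second has no pole at $p$. The fourth does not depend on $p$ and is regular on $U\times S$, so its residues add up to zero.
\end{proof}

\section{Complete integrability}
\label{sec-int}

\subsection{Commuting Hamiltonians}
\label{sec-ham}

Let $f$ be a holomorphic function on an open subset of $T/W$, regarded as a class function on the preimage of this subset in $G$. Define $\grad f(y)\in\fg$ by
\[
\langle\grad f(y),\zeta\rangle=\tfrac{d}{d\epsilon}\big|_{0}f(e^{\epsilon\zeta}y),\qquad \zeta\in\fg .
\]
The gradient is equivariant, so $\grad f(y)$ is fixed by the centralizer of $y$. Hence $u=\grad f(\varphi)$ is a local section of $P\fg$, which is fixed by every local automorphism of $(P,\varphi)$, and in particular by $\varphi$.

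For $x\in U$, consider the function $H=f(\varphi(x))$ on $M$, and the cocycle
\begin{equation}
\label{eq-XH}
X_H=(u/z_x,\,0,\,0),
\end{equation}
where $u/z_x$ denotes an ad\`ele supported at $x$. We have $\omega(\xi,X_H)=-\langle l,u\rangle(x)=dH(\xi)$, so $X_H$ is the Hamiltonian vector field of $H$. By (\ref{eq-omega}), two cocycles of this shape are orthogonal. The functions $f_i(\varphi(x))$ are the pullbacks of linear forms spanning the dual of the target of $\chi$. We conclude that
\begin{equation}
\label{eq-rank}
\operatorname{rank}d\chi\ \le\ n .
\end{equation}

\subsection{The fibers of the invariant polynomial map}

\begin{thm}
\label{thm-isotropic}
If $\chi$ is constant on a family over a smooth variety $S$, then $\omega_S=0$.
\end{thm}

\begin{proof}
We may take $S$ irreducible and as in Section \ref{sec-jacobi}, and we may shrink it.

\medskip\noindent
{\bf Step I: Triangular form.}
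The form $\omega_S$ is linear in $\langle\ ,\ \rangle$. The invariant symmetric forms on $\fg$ are spanned by the squares of the characters of $G$ and the Killing forms of the simple factors, all of which are trace forms of representations of $G$. So we may assume that $G=GL(N)$, with the trace form.

The characteristic polynomial of $\varphi$ is constant along $S$. Pulling back to a branched cover of $\Sigma$ multiplies (\ref{eq-residue}) by the degree of the cover. So we may also assume that the eigenvalues of $\varphi$ are rational functions on the curve. After shrinking $S$, the automorphism $\varphi$ then preserves a full flag of subbundles over $U\times S$. This flag splits, because $U\times S$ is affine, and we choose $\nabla$ to preserve it. We will show that no term of (\ref{eq-residue}) has a pole.

\medskip\noindent
{\bf Step II: A chain of connections.}
Fix $p\in D$ and a local coordinate $z$ at $p$, and let $K=\C(S)$. The sections on the punctured formal disc form a $K((z))$-vector space with a full flag, and those regular at $p$ form a $K[[z]]$-lattice $\Lambda$. There is a $\nabla_p$-horizontal basis of $\Lambda$ which, after its vectors are multiplied by powers of $z$, becomes a basis of $\varphi^{-1}\Lambda$. Changing one exponent by $\pm1$ at a time, we get lattices
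\[
\Lambda=\Lambda_1,\ \Lambda_2,\ \dots,\ \Lambda_r=\varphi^{-1}\Lambda ,
\]
all preserved by $\nabla_p$. Of any two neighbors, one has colength one in the other.

Two neighbors and the flag are preserved by a common connection. Indeed, take a basis $e_1,\dots,e_N$ of the larger lattice which is adapted to the flag, and let $e_j$ be the first vector outside the smaller lattice. Subtract $K$-multiples of $e_j$ from the later vectors to bring them into the smaller lattice. That lattice then has the basis $e_1,\dots,ze_j,\dots,e_N$, and we take the connection for which all the $e_i$ are horizontal.

For $1\le i<r$, let $\partial_i$ be such a connection for $\Lambda_i$ and $\Lambda_{i+1}$. Let $\partial_r$ preserve the flag and $\Lambda_r$, and put $\partial_0=\varphi\partial_r$. Then all the $\partial_i$ preserve the flag, and
\begin{equation}
\label{eq-chain}
\nabla_p,\ \partial_{i-1},\ \partial_i\ \text{ preserve }\Lambda_i,\qquad 1\le i\le r .
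\end{equation}

\medskip\noindent
{\bf Step III: Subdivision.}
The triangle $(\nabla,\partial_r,\nabla_p)$ and its image under $\varphi$ have the same area. Comparing oriented edges, we therefore find
\begin{align*}
\area(\nabla,\nabla_p,\varphi\nabla_p,\varphi\nabla)\ =\ \ &
\area(\nabla_p,\varphi\nabla_p,\partial_0)+\sum_{i=1}^r\area(\nabla_p,\partial_{i-1},\partial_i)\\
&+\area(\nabla,\partial_r,\varphi\partial_r,\varphi\nabla)-\area(\partial_0,\dots,\partial_r).
\end{align*}
The vertices of each triangle in the first line preserve a common lattice, so these areas have no pole.

All the vertices in the second line preserve the flag. The trace of a product of triangular matrices involves only their diagonals, so these two areas may be computed from the induced connections on the graded pieces of the flag. There $\varphi$ acts by scalars which are constant along $S$, and it fixes every connection. Hence the quadrilateral collapses to a segment, and has area zero. Finally, by (\ref{eq-chain}) the triangular matrix $\partial_i-\partial_{i-1}$ preserves a lattice, so its diagonal entries have no pole. The same then holds for $\partial_i-\partial_0$, and the last area has no pole either.
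\end{proof}

\begin{cor}
\label{cor-lagr}
Every non-empty fiber of $\chi$ is Lagrangian, and the image of each component of $M$ has dimension $n$.
\end{cor}

\begin{proof}
By (\ref{eq-rank}), the image of a component has dimension at most $n$. So each irreducible component of a fiber has dimension at least $n$. It is isotropic by Theorem \ref{thm-isotropic}, and both inequalities are equalities.
\end{proof}

\subsection{The curve of eigenvalues}

Fix a component $M_0$, and let $B$ be the closure of its image. Over an algebraic closure of $\C(B)$, the tautological map $U\times B\to T/W$ lifts to $T$ on some smooth connected branched cover of $\Sigma$. Spreading out, we obtain
\begin{itemize}
\item a smooth dense open subset $B^\circ\subset B$ contained in $\chi(M_0)$, and an \'etale surjection $B'\to B^\circ$ with $B'$ irreducible;
\item a smooth projective family of connected curves $\cC\to B'$, with a finite map $\pi:\cC\to\Sigma\times B'$;
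\item a lift $t:\pi^{-1}(U\times B')\to T$ of the tautological map.
\end{itemize}
Let $W_0\subset W$ be the subgroup fixing $t$ identically, and $\ft_0=\ft^{W_0}$. The space $\ft_0$ is spanned by co-characters, the form $\langle\ ,\ \rangle$ is non-degenerate on it, and $t^{-1}dt$ takes values in it. After shrinking, each fiber $C$ of $\cC$ has a dense Zariski open subset $C^\circ$, unramified over $U$, on which the stabilizer of $t$ is exactly $W_0$.

Fix $b\in B^\circ$ and a curve $C$ over it. For $\eta\in T_bB$, let $\partial_\eta t$ be the derivative of $t$ with the point of $\Sigma$ held fixed, and define on $C^\circ$
\[
\theta(\eta)\ =\ t^{-1}\partial_\eta t\ dz .
\]

\begin{lemma}
\label{lem-theta}
The forms $\theta(\eta)$ are holomorphic on $C$, and $\theta:T_bB\to H^0(C,\Omega^1)\otimes\ft_0$ is injective.
\end{lemma}

\begin{proof}
Near a general point of the divisor $\pi^{-1}(\{p\}\times B')$, with reduced equation $w=0$, the polar part of $t^{-1}dt$ is a constant multiple of $dw/w$. There $z_p=wh$ with $h$ holomorphic, and $dz\wedge dw/w=dh\wedge dw$. So the $2$-form $t^{-1}dt\wedge dz$ is holomorphic on $\cC$. Contracting it with local lifts of $\eta$ and restricting to $C$ gives $\theta(\eta)$. Injectivity holds because the components of $\eta$ are the functions $\partial_\eta f_i(t)$.
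\end{proof}

Let $\nu\in\ft_0$ and $q\in C^\circ$. The function $y\mapsto\langle\nu,\log(y/t(q))\rangle$, defined near $t(q)\in T$, is invariant under the stabilizer $W_0$ of $t(q)$. It therefore descends to a holomorphic function $\ell_q$ on an open subset of $T/W$. Its gradient at a point of $T$ near $t(q)$ is $\nu$. Semisimple elements are dense in $G$ and the adjoint orbit of $\nu$ is closed, so every value of $\grad\ell_q$ is conjugate to $\nu$.

Moving $q$ slightly changes $\ell_q$ by a constant. Thus, for every pair with $\chi(P,\varphi)=b$, the local sections $\grad\ell_q(\varphi)$ patch to a section
\[
u_\nu\in H^0(C^\circ,\pi^*P\fg),
\]
which is holomorphic, linear in $\nu$, and everywhere conjugate to $\nu$.

The next lemma replaces generic smoothness. It is needed only because $M_0$ may not be of finite type.

\begin{lemma}
\label{lem-submersion}
The map $\chi:M_0\to B$ is smooth at every pair over $b$.
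\end{lemma}

\begin{proof}
Let $\fc=\ker(g-1)\subset P\fg$. A local section $e$ of $\fc$ commutes with $u_\nu$. So at each point $\langle u_\nu,e\rangle=\langle\nu,e'\rangle$, for some $e'\in\ft$ conjugate to the semisimple part of $e$. Since $\ft\to\ft/W$ is proper, $\langle u_\nu,e\rangle$ is locally bounded, and extends holomorphically across $C\setminus C^\circ$.

Given $\eta\in T_bB$, write $\theta(\eta)=\sum_j\nu_j\sigma_j$ with $\sigma_j\in H^0(C,\Omega^1)$. Taking the trace of $\sum_j\langle u_{\nu_j},e\rangle\sigma_j$ along $\pi$ defines a bundle map $\tau:\fc\to\Omega^1_\Sigma$. The class function $\langle\grad\ell_q,\grad f_i\rangle$ has the same value at $\varphi$ as at $t$, whence
\[
\tau(\grad f_i(\varphi))=(\deg\pi)\,\partial_\eta f_i(t)\,dz .
\]

Let $H$ be a linear combination of the functions $f_i(\varphi(x))$, regarded also as a function on $B$, and write $X_H=(a,0,0)$. By (\ref{eq-XH}), $\sum\Res\tau(a)=(\deg\pi)\,dH(\eta)$. If $X_H$ is a coboundary, then $a=e+w$, with $e\in L$ and $w\in V$ both fixed by $g$, and this sum of residues vanishes. So $dH$ vanishes at the pair only if it vanishes on $T_bB$. This says that $d\chi$ is onto.
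\end{proof}

\subsection{The generic fiber}

\begin{thm}
\label{thm-abelian}
Let $m\in M_0$ be a simple pair over $b\in B^\circ$, and $F$ the connected component of the fiber through $m$. Then $F$ consists of simple pairs, and is an abelian variety, a quotient of $\Jac(C)^{\dim\ft_0}$.
\end{thm}

\begin{proof}
{\bf Step I: Regluing.}
Suppose $u=\grad f(\varphi)$ is defined on a disc in $U$. Let $h=\exp(\phi u)$ be single valued on an annulus along the boundary, where $\phi$ is a possibly multivalued holomorphic function. Cut $P$ along the annulus and glue it back using $h$. Since $h$ commutes with $\varphi$, and with all local automorphisms of $(P,\varphi)$, we get a new pair with the same singularities, the same image under $\chi$, and the same automorphism group. It is algebraic by GAGA.

If $h$ depends holomorphically on a parameter $s$, and $h^{-1}\partial_sh=u/z_x$ for a point $x$ of the disc, then the velocity of the reglued pair is the cocycle (\ref{eq-XH}).

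\medskip\noindent
{\bf Step II: The flows are complete.}
Let $Q=T_b^*B$. Choose $n$ of the functions $f_i(\varphi(x))$ whose differentials form a basis of $Q$. Regluing by the corresponding commuting transformations $\exp(su/z_x)$, $s\in\C$, defines an action of $Q\cong\C^n$ on the fiber, which integrates their Hamiltonian vector fields. By Lemma \ref{lem-submersion}, the fiber is smooth and these fields frame its tangent bundle. The orbits are therefore open, and are the connected components. Thus $F$ consists of simple pairs, and
\[
F\ \cong\ Q/\Gamma
\]
for a discrete subgroup $\Gamma$. If $H$ is any holomorphic function near $b\in B$, this isomorphism takes $X_H$ to the constant vector field $dH(b)$.

\medskip\noindent
{\bf Step III: Periods.}
Let $\nu\in\ft_0$ be a co-character, and regard $\theta_\nu=\langle\nu,\theta\rangle$ as a holomorphic $1$-form on $C$ with values in $Q$. As $u_\nu$ is conjugate to $\nu$, we have $\exp(2\pi i u_\nu)=1$. For $q\in C^\circ$ over $x\in U$, the transformation
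\[
h_q=\exp\bigl(-u_\nu\log(z-x)\bigr)
\]
is then single valued around $x$, where $u_\nu$ is taken on the sheet of $q$.

Fix $q_0\in C^\circ$. Let $\psi(q)$ be the pair obtained from $m$ by regluing first by $h_{q_0}^{-1}$ and then by $h_q$. It depends holomorphically on $q$, and $\psi(q_0)=m$. Since $C^\circ$ is connected, we get a map $\psi:C^\circ\to F=Q/\Gamma$. Now $h_q^{-1}\partial_xh_q=u_\nu/(z-x)$. By Step I, $\partial\psi/\partial x$ is the Hamiltonian vector field of $\ell_q(\varphi(x))$. The differential of this function at $b$ is $\eta\mapsto\langle\nu,t^{-1}\partial_\eta t\rangle(q)$. In other words,
\[
d\psi=\theta_\nu .
\]
Every loop in $C$ can be moved into $C^\circ$, so all the periods of $\theta_\nu$ lie in $\Gamma$. Hence the linear map $H^0(C,\Omega^1)^*\to Q$ defined by $\theta_\nu$ descends to a homomorphism $\Jac(C)\to Q/\Gamma$.

Let $\nu$ run through a basis of $\ft_0$ consisting of co-characters. The sum of these homomorphisms is a map $\Jac(C)^{\dim\ft_0}\to Q/\Gamma$ whose differential is the transpose of $\theta$. It is onto by Lemma \ref{lem-theta}. So $F$ is a compact complex torus and a quotient of an abelian variety. It is therefore an abelian variety.
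\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\begin{rem}
Suppose $G$ is semisimple and simply connected, with fundamental weights $\lambda_i$, and choose $-\mu_p$ dominant. Take the fundamental characters as the generators $f_i$. Then $\chi$ takes values in $\bigoplus_iH^0(\cO(S_i))$, where $S_i=-\sum_p\lambda_i(\mu_p)\,p$ and $\sum_i\deg S_i=n$. In \cite[\S 6.3]{HM} it is assumed that no $S_i$ vanishes. In that case this vector space has dimension $n$. By Corollary \ref{cor-lagr} it equals $B$, and $\chi$ is flat.
\end{rem}

\begin{example}
\label{example}
Let $G=SL(2)$, with a single singular point $p$, and let $\mu_p$ be the coroot. Then $\dim M=2$. The trace of $\varphi$ has at most one simple pole, so it is a constant $\lambda+\lambda^{-1}$. For $\lambda\ne\pm1$, the sum of the two eigenline bundles has colength one in the rank $2$ bundle. The pair is simple, and is determined by its $\lambda$-eigenline bundle, which is arbitrary. So the fiber of $\chi$ is $\Pic(\Sigma)$, an infinite disjoint union of copies of $\Sigma$. The residue of $\varphi$ at $p$ is always nilpotent here, so the regular locus of \cite[\S 6.2]{HM} is empty, while Theorem \ref{thm-main} still applies.
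\end{example}

\end{document}
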